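\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\oT}{\overline{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{The lifespan for semilinear wave equations without derivative loss
in high dimensions:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takamura and Wakasa stated lower and upper bounds of the lifespan for the
integral equations obtained from $u_{tt}-\Delta u=F(u)$ in $n\ge4$ space
dimensions by dropping the derivatives of $F(u)$ from Duhamel's term.
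We give a short proof of all their lower bounds and of their subcritical upper bound.
The existence part rests on one estimate, which is proved along one ray at a time
and serves for all dimensions and powers.
\par
Their remaining assertion, the upper bound at the Strauss exponent, is false:
the same estimate gives global solutions.
At this exponent small solutions blow up in only one case, in four space dimensions,
and there the logarithm of the lifespan is of order $\e^{-4}$ rather than $\e^{-2}$.
\end{abstract}

\section{Introduction}
Consider a nonlinear wave equation with smooth compactly supported data of size $\e$,
\[
\left\{
\begin{array}{l}
u_{tt}-\Delta u=H(u,Du,D_xDu)\quad\mbox{in}\quad\R^n\times[0,\infty),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x).
\end{array}
\right.
\]
If $n=4$ and $H$ is quadratic, the solution exists up to the time $\exp(c\e^{-2})$
by Li and Zhou \cite{LZ95}. Takamura and Wakasa \cite{TW11} showed that this is
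optimal for $H=u^2$. In search of a second example with the same lifespan,
they studied in \cite{TW14} the equation
\begin{equation}
\label{example}
\begin{split}
u_{tt}-\Delta u=u^2
&-\frac{1}{\pi^2}\int_0^td\tau\int_{|\xi|\le1}
\frac{(u_tu)(x+(t-\tau)\xi,\tau)}{\sqrt{1-|\xi|^2}}d\xi\\
&-\frac{\e^2}{2\pi^2}\int_{|\xi|\le1}\frac{f(x+t\xi)^2}{\sqrt{1-|\xi|^2}}d\xi
\end{split}
\end{equation}
in $\R^4\times[0,\infty)$, with or without its last term.
Both versions come from integral equations of the type introduced by
Agemi, Kubota and Takamura \cite{AKT94}, which make sense for every $n$ and every power $p$.
The main result of \cite{TW14} concerns these equations for $n\ge4$ and $p$ up to
the Strauss exponent $p_0(n)$. It consists of lower bounds of the lifespan
(Theorem 2.1 there) and matching upper bounds (Theorem 2.2 there).
Numbers quoted from \cite{TW14} refer to its arXiv version.
\par
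This paper gives a short and self-contained proof of the whole of the first theorem
and of the subcritical part of the second.
{\it We do not prove the critical part of the second theorem, because it is false for every $n\ge4$.}
Our existence proof disproves it.
For instance, (\ref{example}) has a global classical solution for all small $\e$.
If the last term of (\ref{example}) is removed and $f\not\equiv0$,
the solution does blow up, but only at a time between $\exp(c\e^{-4})$ and $\exp(C\e^{-4})$.
We know of no earlier correction, nor of another proof of the valid parts.
\par
The simplification comes from the weight.
In \cite{TW14} the nonlinear part of the solution is measured by weights in $t+|x|$ and $t-|x|$
modelled on the wave equation. This leads to three ranges of $p$, six regions of space-time
and separate proofs in odd and even dimensions.
We show that the nonlinear part is bounded by a pure power of $t$ up to the light cone.
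No radial kernel is needed for this, and no logarithm appears at $p=p_0(n)$.
For the blow-up, one differential inequality replaces the pointwise iteration.
\par
The closest earlier estimate is in the sequel \cite{TW16}.
There a kernel inequality, attributed to Georgiev, shows that the integral operator
of the odd dimensional case allows the decay $t^{2-n}$ along the cone.
It is applied to an equation with a different linear part,
and the critical blow-up of \cite{TW14} is restated.
\par
Section 2 contains the equations, the theorems and their comparison with \cite{TW14}.
The linear part and the weight are treated in section 3,
and the {\it a priori} estimate in section 4.
The lower bounds follow in section 5 and the subcritical upper bound in section 6.
Section 7 is a supplement on the one critical case in which blow-up occurs.

\section{Model equations and main theorems}
For the model equation $u_{tt}-\Delta u=|u|^p$, the critical power $p_0(n)$
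of Strauss \cite{St81} is the positive root of
\[
\gamma=\gamma(p,n)=2+(n+1)p-(n-1)p^2.
\]
One has $p_0(4)=2$ and $p_0(n)<2$ for $n\ge5$.
When $n\ge4$, small solutions are global for $p>p_0(n)$,
see Georgiev, Lindblad and Sogge \cite{GLS97}.
For the other powers, the lifespan was estimated in the following works.
\begin{center}
\small
\begin{tabular}{|c||c|c|c|}
\hline
& order & lower bound & upper bound\\
\hline\hline
$p<p_0(n)$ & $\e^{-2p(p-1)/\gamma}$ & Lai \& Zhou \cite{LZ14}
& Sideris \cite{Si84}, Takamura \cite{T15}\\
\hline
$p=p_0(n)$ & $\exp(C\e^{-p(p-1)})$ &
\begin{tabular}{c}Lindblad \& Sogge \cite{LS96}\\ ($n\le8$, or radial)\end{tabular}
& Takamura \& Wakasa \cite{TW11}\\
\hline
\end{tabular}
\end{center}
\par
We turn to the equations of \cite{AKT94,TW14}. Let $n=2m$ or $2m+1$ with $m\ge2$.
Let $\mu$ be the normalized surface measure on $\{|\xi|=1\}\subset\R^n$ if $n$ is odd,
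and the probability measure $c_n(1-|\xi|^2)^{-1/2}d\xi$ on $\{|\xi|<1\}$ if $n$ is even. Put
\[
M(\phi|x,t)=\int\phi(x+t\xi)d\mu(\xi).
\]
In both cases this is a spherical mean in $\R^{2m+1}$, so it satisfies
Darboux's equation $M_{tt}+2mt^{-1}M_t=\Delta M$.
The free wave with data $(f,g)$ is $u^0=\p_tR(f)+R(g)$, where
\begin{equation}
\label{R}
R(\phi)=\frac{1}{(2m-1)!!}\left(\frac1t\p_t\right)^{m-1}\left\{t^{2m-1}M(\phi)\right\}
=\sum_{j=0}^{m-1}r_jt^{j+1}\p_t^jM(\phi)
\end{equation}
with constants $r_j$. See Courant and Hilbert \cite{CH62} for these classical facts.
The integral equation is
\begin{equation}
\label{IE}
u=v+L(F(u)),
\end{equation}
where
\begin{equation}
\label{L}
L(G)(x,t)=\frac{1}{2m-1}\int d\mu(\xi)\int_0^t(t-\tau)G(x+(t-\tau)\xi,\tau)d\tau.
\end{equation}
There are two choices of the linear part,
\[
\mbox{(a)}\quad v=\e u^0,\qquad\qquad\mbox{(b)}\quad v=\e u^0+v_1,
\]
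where $v_1$ is the solution of
\begin{equation}
\label{v1}
(\p_t^2-\Delta)v_1=\frac{2m-2}{2m-1}M(F(\e f)),\qquad v_1=\p_tv_1=0\quad\mbox{at}\ t=0.
\end{equation}
They give (2.12) and (2.17) of \cite{TW14} respectively, and they coincide if $f\equiv0$.
For $n=4$ and $F(u)=u^2$, a $C^2$ solution satisfies (\ref{example}) in case (a),
and (\ref{example}) without its last term in case (b). We set
\[
\sigma=
\begin{cases}
1 & \mbox{in case (b) with $n=4$ and $f\not\equiv0$},\\
0 & \mbox{otherwise}.
\end{cases}
\]
The lifespan $\oT(\e)$ is the supremum of all $T$ for which (\ref{IE}) has a solution on
$\R^n\times[0,T)$, of class $C^1$ if $p<2$ and of class $C^2$ if $p=2$.
\par
For the existence we assume that, with some $A>0$ and $k>0$,
\begin{equation}
\label{hypoF}
\left\{
\begin{array}{l}
F\in C^1(\R),\quad F(0)=F'(0)=0,\quad |F'(s)-F'(\tilde s)|\le pA|s-\tilde s|^{p-1},\\
F(s)=As^2\ \mbox{if}\ p=2,\qquad F\in C^{m+1}(\R)\ \mbox{in case (b) with}\ f\not\equiv0,
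\end{array}
\right.
\end{equation}
\begin{equation}
\label{hypodata}
f\in C^{m+3}(\R^n)\ \mbox{and}\ g\in C^{m+2}(\R^n)\ \mbox{vanish for}\ |x|\ge k.
\end{equation}
Throughout, $c$ and $C$ are positive constants which may depend on $n,p,k,F,f,g$,
but not on $\e$ or $T$.

\begin{thm}
\label{thm1}
Let $n\ge4$ and $1<p\le p_0(n)$, and assume {\rm(\ref{hypoF})} and {\rm(\ref{hypodata})}.
There is $\e_0>0$ such that, for $0<\e\le\e_0$,
\[
\begin{array}{ll}
\oT(\e)\ge c\e^{-2p(p-1)/\gamma} & \mbox{if}\ p<p_0(n),\\
\oT(\e)=\infty & \mbox{if}\ p=p_0(n)\ \mbox{and}\ \sigma=0,\\
\oT(\e)\ge\exp(c\e^{-4}) & \mbox{if}\ p=p_0(n)\ \mbox{and}\ \sigma=1.
\end{array}
\]
\end{thm}
This contains Theorem 2.1 of \cite{TW14}, whose critical bound is $\exp(c\e^{-p(p-1)})$.
As in \cite{AKT94,TW14}, the framework of the proof is the weighted $L^\infty$ iteration
of John \cite{J79}.
\par
For the subcritical blow-up we assume that, with some $0<k_0<k$,
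\begin{equation}
\label{hypoblow}
\left\{
\begin{array}{l}
f\equiv0,\quad g\ \mbox{is continuous and vanishes for}\ |x|\ge k,\\
g\ge0\ \mbox{and}\ g\not\equiv0\ \mbox{on}\ \{|x|>k_0\}.
\end{array}
\right.
\end{equation}
This is weaker than the assumption (2.22) of \cite{TW14}.
When $g$ is not smooth, the derivatives in (\ref{R}) are taken in the sense of distributions,
so that $u^0$ is the finite energy solution.

\begin{thm}
\label{thm2}
Let $n\ge4$. The following bounds hold for all sufficiently small $\e>0$.
\begin{itemize}
\item[{\rm(i)}] If $F(u)=|u|^p$ with $1<p<p_0(n)$ and {\rm(\ref{hypoblow})} holds, then
$\oT(\e)\le C\e^{-2p(p-1)/\gamma}$.
\item[{\rm(ii)}] In the third case of Theorem \ref{thm1}, $\oT(\e)\le\exp(C\e^{-4})$.
\end{itemize}
\end{thm}
Part (i) contains the subcritical part of Theorem 2.2 of \cite{TW14}.
Its proof adapts the functional method of Kato \cite{K80}, Glassey \cite{G81} and
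Sideris \cite{Si84}. See Takamura \cite{T15} for the lifespan estimates which this method
gives for the wave equation. The reduction to one space dimension by integration over
hyperplanes is also a known device, see Rammaha \cite{R87} and Yordanov and Zhang \cite{YZ06}.

\begin{rem}\rm
Theorem 2.2 of \cite{TW14} also asserts that $\oT(\e)\le\exp(C\e^{-p(p-1)})$
for $F(u)=|u|^p$ and $p=p_0(n)$. Take $f\equiv0$ and a smooth radial $g$ which is
positive for $|x|<k$ and zero elsewhere. These data satisfy (2.22) of \cite{TW14}
with $k_0$ close to $k$. But (\ref{hypoF}) and (\ref{hypodata}) also hold, and $\sigma=0$.
Hence $\oT(\e)=\infty$ for small $\e$, and the assertion fails for every $n\ge4$.
\end{rem}

\begin{rem}\rm
The error is in the comparison argument of \cite{TW14}.
Equation (7.6) there is to be solved by a function $w(t-r)$ in the region $2k\le t-r\le r$,
but its right-hand side depends on $r$ as well as on $t-r$.
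On the line $t-r=2k$ it reads $w(2k)=c\e^pr^{-(3n-7)/2}$ for all $r\ge2k$,
so it has no solution. Equation (9.6) there has the same defect.
The subcritical proofs in \cite{TW14} also use these two equations,
so Theorem \ref{thm2} (i) closes a gap as well.
\end{rem}

\section{Linear part and weighted $L^\infty$ space}
Enlarging $k$, we assume $k\ge1$ from now on, and also $0<\e\le1$.
We write $\br{s}=s+2k$, so that $\br{s}\ge1$ for $s\ge-k$.
Let $\chi$ be the characteristic function of the cone $K=\{(x,t):t\ge0,\ |x|\le t+k\}$.
The basic exponent is
\begin{equation}
\label{b}
b=\frac{n-1}{2}p>1,\qquad\mbox{which satisfies}\qquad p(b-1)=b+1-\frac{\gamma}{2}.
\end{equation}
The next lemma is essentially due to \cite{AKT94}. We include a proof.

\begin{lem}
\label{lem:decay}
Under {\rm(\ref{hypoF})} and {\rm(\ref{hypodata})}, $v$ is of class $C^2$ and
\[
|\nabla_x^\alpha v(x,t)|\le\chi\br{t}^{-(n-1)/2}\psi(t-|x|)\quad\mbox{for}\ |\alpha|\le2,
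\]
where $\psi(s)=C_0\left(\e\br{s}^{-3/2}+\sigma\e^2\br{s}^{-1/2}\right)$
and $C_0>0$ is independent of $\e$.
\end{lem}

\pf{Proof. [Step 1] Decay of the means.}
Let $\phi\in C^j(\R^n)$ vanish for $|x|\ge k$. We claim that
\begin{equation}
\label{mean}
|\p_t^jM(\phi|x,t)|\le C\|\phi\|_{C^j}\chi\br{t}^{-m-(n-1)/2}\br{t-|x|}^{-j-1/2}.
\end{equation}
The mean vanishes outside $K$, and for odd $n$ it also vanishes when $t-|x|>k$.
For even $n$ we have
\begin{equation}
\label{even}
M(\phi|x,t)=c_nt^{1-n}\int_{|x-y|<t}\frac{\phi(y)\,dy}{\sqrt{t+|x-y|}\sqrt{t-|x-y|}}.
\end{equation}
If $t-|x|\ge2k$, then $t\ge t-|x-y|\ge\br{t-|x|}/4$ on the support of $\phi$,
and (\ref{mean}) follows by differentiating the kernel in (\ref{even}).
\par
If $-k\le t-|x|\le2k$, we use $|\p_t^jM|\le C\|\phi\|_{C^j}\,\mu\{\xi:|x+t\xi|\le k\}$,
and we may assume $t\ge1$. Every sphere meets the ball $\{|y|\le k\}$ in a set of area at most $C$.
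So the last measure is at most $Ct^{1-n}$ for odd $n$.
For even $n$ it is at most $Ct^{1/2-n}$, by (\ref{even}) in polar coordinates about $x$,
since $|x-y|$ ranges over an interval of length at most $2k$.
Both exponents equal $-m-(n-1)/2$, and (\ref{mean}) is proved.

\pf{[Step 2] A formula for $v_1$.}
Consider case (b) with $f\not\equiv0$, and put $\phi=F(\e f)$.
The chain rule and $F(0)=F'(0)=0$ give $\|\phi\|_{C^{m+1}}\le C\e^2$.
Let $\kappa=(2m-2)/(2m-1)$, $M=M(\phi)$ and $z=R(\phi)-tM/(2m-1)$.
By Darboux's equation, $z_{tt}-\Delta z=\kappa M_t$, and the data of $z$ are $(0,\kappa\phi)$.
Hence $\int_0^tz\,ds$ solves (\ref{v1}), so it equals $v_1$.
\par
Insert the sum (\ref{R}) and integrate its $j$-th term by parts $j$ times.
The remaining integral $\int_0^tsM\,ds$ has the coefficient
$\sum_j(-1)^j(j+1)!\,r_j-1/(2m-1)$. This is zero,
as one sees by putting $t^{-2}$ in place of $M(\phi)$ in (\ref{R}).
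Only the boundary terms are left, so that
\begin{equation}
\label{v1formula}
v_1=\sum_{j=0}^{m-2}\tilde r_jt^{j+2}\p_t^jM(\phi)
\end{equation}
with constants $\tilde r_j$. For $m=2$ this is $v_1=t^2M(\phi)/3$.

\pf{[Step 3] Conclusion.}
Thus $v$ is a linear combination of terms $t^i\p_t^jM(\phi)$ with $i,j\le m$,
where $\phi$ is $\e f$, $\e g$ or $F(\e f)$. In each term $\phi\in C^{j+2}$,
so the term is $C^2$, and the $x$-derivatives fall on $\phi$.
As $t^i\le\br{t}^m\br{t-|x|}^{i-m}$ in $K$, (\ref{mean}) bounds the term and these derivatives by
\[
C\|\phi\|_{C^{j+2}}\chi\br{t}^{-(n-1)/2}\br{t-|x|}^{i-j-m-1/2}.
\]
For $\e u^0$ we have $i-j\le1$, so the last exponent is at most $-3/2$.
For $v_1$ it equals $3/2-m$. This is at most $-3/2$ if $n\ge6$, and it is $-1/2$ if $n=4$.
If $n=5$ the exponent is irrelevant, since $v_1=0$ for $t-|x|>k$.
\eop

Let $0<T\le\infty$. With a number $\delta>0$ to be chosen, our weight is
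\[
W(x,t)=\chi\left\{\br{t}^{-(n-1)/2}\psi(t-|x|)+\delta\br{t}^{1-b}\right\}.
\]
For continuous functions on $\R^n\times[0,T)$ which vanish outside $K$, we put
\[
\|u\|=\sup\{|u(x,t)|/W(x,t):(x,t)\in K,\ t<T\}.
\]
Lemma \ref{lem:decay} gives $\|\nabla_x^\alpha v\|\le1$ for $|\alpha|\le2$.
Since $W$ is bounded, convergence in this norm implies uniform convergence.

\section{A priori estimate}
Put
\[
N(T)=\int_{-k}^T\psi(s)^pds,\qquad D(T)=\br{T}^{\gamma/2}.
\]
When $p=p_0(n)$ we understand that $D(T)=1$, also for $T=\infty$.
The iteration needs only the following inequality.

\begin{lem}
\label{lem:apriori}
For each $\eta>0$ there is $c_0>0$, independent of $\e$ and $T$, such that if
\begin{equation}
\label{small}
N(T)^{p-1}D(T)\le c_0,
\end{equation}
then $L(W^p)\le\eta W$ in $\R^n\times[0,T)$ for a suitable $\delta>0$.
\end{lem}
It is a consequence of a linear estimate.

\begin{lem}[Basic estimate]
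\label{lem:basic}
Let $n\ge4$ and $1<p\le p_0(n)$. There is $C_1=C_1(n,p)$ such that,
for every continuous $h\ge0$ on $[-k,\infty)$ and every $a\ge0$,
\[
L\left(\chi\br{t}^{-b}\left\{h(t-|x|)+\frac{a}{\br{t}}\right\}\right)
\le C_1\chi\br{t}^{1-b}\left(\int_{-k}^th(s)ds+a\right).
\]
\end{lem}

\pf{Proof.}
Since $|\xi|\le1$ in (\ref{L}), the left-hand side vanishes outside $K$.
Fix $(x,t)\in K$. By a rotation we may assume $x=(x_1,0)\in\R\times\R^{n-1}$,
and we split all vectors in the same way, as in $\xi=(\xi_1,\xi_\perp)$.

\pf{[Step 1] Estimate on one ray.}
Fix $\xi$ with $|\xi|\le1$ and $\xi_\perp\ne0$; this excludes a $\mu$-null set.
For $0\le\tau<t$ put
\[
y=x+(t-\tau)\xi,\qquad\beta=\tau-|y|,\qquad E=\{\tau:(y,\tau)\in K\}.
\]
The point is that the ray crosses the cones $\tau-|y|=\mbox{const.}$ at a definite rate.
Indeed $y_\perp=(t-\tau)\xi_\perp$, so $\xi_\perp\cdot y_\perp\ge0$.
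Applying $1-s\ge(1-s^2)/2$ to $s=|\xi_1|$ and to $s=|y_1|/|y|$, we get
\[
\frac{d\beta}{d\tau}=1+\frac{\xi\cdot y}{|y|}
\ge1-|\xi_1|\frac{|y_1|}{|y|}
\ge\frac12\max\left\{|\xi_\perp|^2,\frac{|y_\perp|^2}{|y|^2}\right\}
\ge\frac{|\xi_\perp|^2}{8}\left(1+\frac{t-\tau}{|y|}\right)^2.
\]
In particular $\beta$ is increasing. Let $\lambda=|\xi+x/\br{t}|$, so that $\lambda\ge|\xi_\perp|$.
On $E$ we have $|y|\le\br{\tau}$ and $-k\le\beta\le t$, and therefore
\begin{equation}
\label{ray}
\frac{d\beta}{d\tau}\ge\frac{|\xi_\perp|^2\br{t}^2}{8\br{\tau}^2},
\qquad
\lambda\br{t}=|y+\br{\tau}\xi|\le2\br{\tau}.
\end{equation}
These two inequalities give, respectively,
\[
\int_E\frac{h(\beta)}{\br{\tau}^2}d\tau\le\frac{8}{|\xi_\perp|^2\br{t}^2}\int_{-k}^th(s)ds,
\qquad
\int_E\frac{d\tau}{\br{\tau}^3}\le\int_{\lambda\br{t}/2}^\infty\frac{ds}{s^3}
\le\frac{2}{|\xi_\perp|^2\br{t}^2}.
\]
Let $b_0=(n-1)p_0(n)/2$. Then $b_0\ge b$ and $b_0>2$, so (\ref{ray}) also gives
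$(\br{t}/\br{\tau})^{b-2}\le(2/\lambda)^{b_0-2}$ on $E$.
Together with $t-\tau\le\br{t}$, this yields
\[
\int_E\frac{t-\tau}{\br{\tau}^b}\left\{h(\beta)+\frac{a}{\br{\tau}}\right\}d\tau
\le\frac{C\br{t}^{1-b}}{\lambda^{b_0-2}|\xi_\perp|^2}\left(\int_{-k}^th(s)ds+a\right).
\]

\pf{[Step 2] Average over the rays.}
It remains to bound
\[
J=\int\lambda^{2-b_0}|\xi_\perp|^{-2}d\mu(\xi)
\]
uniformly in $(x,t)$. For odd $n$, $d\mu=c(1-|\xi_\perp|^2)^{-1/2}d\xi_\perp$ on each hemisphere.
For even $n$, the substitution $\xi_1=s\sqrt{1-|\xi_\perp|^2}$ gives
$d\mu=c_n(1-s^2)^{-1/2}ds\,d\xi_\perp$ with $|s|<1$.
\par
If $n\ge5$, then $b_0<n-1$, so $J\le\int|\xi_\perp|^{-b_0}d\mu<\infty$.
If $n=4$, then $b_0=3$, and we use $\lambda\ge|\xi_1+x_1/\br{t}|^{1/4}|\xi_\perp|^{3/4}$ to get
\[
J\le C\int_{|\xi_\perp|<1}\frac{d\xi_\perp}{|\xi_\perp|^{11/4}(1-|\xi_\perp|^2)^{1/8}}
\cdot\sup_{s_0\in\R}\int_{-1}^1\frac{ds}{|s-s_0|^{1/4}\sqrt{1-s^2}}.
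\]
The first factor is finite because $\xi_\perp\in\R^3$.
The second is finite by H\"older's inequality with exponents $3$ and $3/2$.
\eop

\begin{rem}\rm
For $n=3$, $L$ is the true Duhamel operator, and critical solutions blow up
by Schaeffer \cite{Sc85}. The proof above does not apply to that case,
since $|\xi_\perp|^{-2}$ is not locally integrable in $\R^2$.
\end{rem}

\pf{Proof of Lemma \ref{lem:apriori}.}
By (\ref{b}) and $p\le2$, for $t<T$ we have
\[
W^p\le2\chi\br{t}^{-b}\left\{\psi(t-|x|)^p+\frac{\delta^pD(T)}{\br{t}}\right\}.
\]
Hence $L(W^p)\le2C_1\{N(T)+\delta^pD(T)\}\chi\br{t}^{1-b}$.
Take $\delta=4C_1N(T)/\eta$. If $c_0$ is small, (\ref{small}) gives $4C_1\delta^{p-1}D(T)\le\eta$.
Then $L(W^p)\le\eta\delta\chi\br{t}^{1-b}\le\eta W$.
\eop

\section{Lower bound of the lifespan}
Theorem \ref{thm1} reduces to the following proposition.

\begin{prop}
\label{prop:lower}
Under the assumptions of Theorem \ref{thm1}, let $c_0$ be the constant of
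Lemma \ref{lem:apriori} for $\eta=1/(16A)$. If {\rm(\ref{small})} holds, then {\rm(\ref{IE})}
has a $C^1$ solution on $\R^n\times[0,T)$, and this solution is $C^2$ if $p=2$.
\end{prop}

\pf{Proof.}
Since $L$ is positive, Lemma \ref{lem:apriori} gives
\begin{equation}
\label{product}
pA\left\|L(|U|^{p-1}|V|)\right\|\le\frac18\|U\|^{p-1}\|V\|.
\end{equation}
Define $u_0=v$ and $u_{l+1}=v+L(F(u_l))$. The operator $L$ commutes with $\p_i=\p/\p x_i$,
and (\ref{hypoF}) implies $|F(s)|\le A|s|^p$ and $|F'(s)|\le pA|s|^{p-1}$.
So (\ref{product}) shows by induction that $\|u_l\|\le2$ and $\|\p_iu_l\|\le2$.
For $w_l=u_l-u_{l-1}$ we write
\[
\p_i\{F(u_l)-F(u_{l-1})\}=F'(u_l)\p_iw_l+\{F'(u_l)-F'(u_{l-1})\}\p_iu_{l-1}
\]
and obtain in the same way
\[
\|w_{l+1}\|\le\frac14\|w_l\|,\qquad
\|\p_iw_{l+1}\|\le\frac14\|\p_iw_l\|+\frac14\|w_l\|^{p-1}.
\]
If $p=2$, then $\p_i\p_jF(u)=2A(u\,\p_i\p_ju+\p_iu\,\p_ju)$.
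Thus (\ref{product}) also gives $\|\p_i\p_ju_l\|\le2$ and
\[
\|\p_i\p_jw_{l+1}\|\le\frac14\left(\|\p_i\p_jw_l\|+\|\p_iw_l\|+\|\p_jw_l\|+\|w_l\|\right).
\]
A non-negative sequence with $a_{l+1}\le a_l/4+e_l$ and $\sum|e_l|<\infty$ is summable.
Hence $u_l$ and the above derivatives converge uniformly, and the limit $u$ solves (\ref{IE}).
\par
The function $G=F(u)$ has continuous $x$-derivatives of first order,
and of second order if $p=2$. The regularity in $(x,t)$ now follows from
\[
\p_tL(G)=\frac{1}{2m-1}\int d\mu(\xi)\int_0^t
\{G+(t-\tau)\xi\cdot\nabla_xG\}(x+(t-\tau)\xi,\tau)d\tau,
\]
which can be differentiated once more if $p=2$.
\eop

\pf{Proof of Theorem \ref{thm1}.}
We verify (\ref{small}). The definition of $\psi$ gives
\begin{equation}
\label{N}
N(T)\le C\e^p\left(1+\sigma\e^p\int_{-k}^T\br{s}^{-p/2}ds\right).
\end{equation}
Let $p=p_0(n)$, so that $D(T)=1$. If $\sigma=0$, then (\ref{small}) holds with $T=\infty$
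for small $\e$. If $\sigma=1$, then $p=2$ and $N(T)\le C(\e^2+\e^4\log\br{T})$.
So (\ref{small}) holds with $T=\exp(c\e^{-4})$ for small $c$ and $\e$.
\par
Let $p<p_0(n)$, and suppose that $\e^{p(p-1)}D(T)\le c_1\le1$. Then $\e^pD(T)\le1$.
If $\sigma=1$, then $\gamma=(2-p)(1+3p)\ge2-p$, so the integral in (\ref{N}) is at most $CD(T)$.
For both values of $\sigma$ we get $N(T)\le C\e^p$, and (\ref{small}) holds if $c_1$ is small.
This allows $T=c\e^{-2p(p-1)/\gamma}$ for small $\e$.
\eop

\section{Upper bound of the lifespan for the subcritical case}
Both parts of Theorem \ref{thm2} follow from a necessary condition on the linear part.
We write $v_+=\max\{v,0\}$.

\begin{prop}
\label{prop:upper}
Let $F(u)=A|u|^p$ with $A>0$ and $p>1$, and let $v$ vanish outside $K$.
If {\rm(\ref{IE})} has a continuous solution on $\R^n\times[0,T)$, then for $k\le t<T/2$,
\begin{equation}
\label{necessary}
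t^2\inf_{t/2\le\tau\le t}\int v_+(x,\tau)^pdx\le C\left\{t^{n-2/(p-1)}+Q(t)\right\},
\end{equation}
where $Q(t)=\sup_{0\le\tau\le2t}\left|\int v(x,\tau)dx\right|$.
\end{prop}

\pf{Proof.}
First, $u$ vanishes outside $K$. Indeed, if $|x_0|>t_0+k$, then $v=0$ on the compact cone
$\{(x,\tau):\tau\ge0,\ |x-x_0|\le t_0-\tau\}$. The maximum $S(\tau)$ of $|u(\cdot,\tau)|$
on its sections is bounded, so (\ref{IE}) bounds $S(\tau)$ by a multiple of $\int_0^\tau S$.
Gronwall's lemma gives $S=0$.
\par
Since $\mu$ is a probability measure,
\[
I(t):=\int(u-v)(x,t)dx=\frac{A}{2m-1}\int_0^t(t-\tau)d\tau\int|u(x,\tau)|^pdx.
\]
Thus $I\ge0$, $I'\ge0$ and $I''=c\int|u|^pdx$.
As $u\ge v$, the left-hand side of (\ref{necessary}) is at most $CI(t)$.
So we may assume $I(t)>2Q(t)$.
\par
Then $\int u\,dx\ge I/2>0$ on $[t,2t]$, and H\"older's inequality gives
$I''\ge ct^{-n(p-1)}I^p$ on this interval. Multiplying by $I'$ and integrating, we find
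\[
I'(s)^2\ge ct^{-n(p-1)}\left\{I(s)^{p+1}-I(t)^{p+1}\right\}>0\quad\mbox{for}\ t<s\le2t.
\]
Separation of variables yields
\[
t^{1-n(p-1)/2}\le C\int_{I(t)}^\infty\frac{dz}{\sqrt{z^{p+1}-I(t)^{p+1}}}\le CI(t)^{-(p-1)/2},
\]
that is, $I(t)\le Ct^{n-2/(p-1)}$.
\eop

\pf{Proof of Theorem \ref{thm2} (i). [Step 1] Lower bound of the free wave.}
For a unit vector $\omega$ and $t\ge k/2$, consider the cap
\[
\Gamma_\omega=\{x:x\cdot\omega>t+k_0,\ |x|\le t+k\}.
\]
If $g$ is smooth, the integral of $u^0$ over the hyperplane $x\cdot\omega=s$ solves the
wave equation in $(s,t)$. By d'Alembert's formula it equals
$\frac12\int_{|y\cdot\omega-s|<t}g(y)dy$.
Integration over $s\in\R$ and over $s>t+k_0$ gives
\begin{equation}
\label{caps}
\int u^0dx=t\int g\,dy,\qquad
\int_{\Gamma_\omega}u^0dx=q(\omega):=\frac12\int g(y)(y\cdot\omega-k_0)_+dy.
\end{equation}
These identities extend to continuous $g$ by approximation in $L^2(\{|y|\le k\})$.
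By (\ref{hypoblow}), $q$ is continuous, non-negative and not identically zero.
\par
The volume of $\Gamma_\omega$ is at most $Ct^{(n-1)/2}$, so H\"older's inequality gives
\[
\int_{\Gamma_\omega}(u^0)_+^pdx\ge cq(\omega)^pt^{-(n-1)(p-1)/2}.
\]
We integrate this in $\omega$. If $x\in\Gamma_\omega$, the angle between $x$ and $\omega$
is at most $Ct^{-1/2}$. For a fixed $x$, such $\omega$ form a set of measure at most
$Ct^{-(n-1)/2}$. Therefore
\begin{equation}
\label{lowerfree}
\int(u^0)_+^pdx\ge ct^{(n-1)(2-p)/2}=ct^{n-1-b}\quad\mbox{for}\ t\ge k/2.
\end{equation}

\pf{[Step 2] Conclusion.}
By (\ref{necessary}), (\ref{caps}) and (\ref{lowerfree}) with $v=\e u^0$,
\[
\e^pt^{n+1-b}\le C\left(t^{n-2/(p-1)}+\e t\right)\quad\mbox{for}\ k\le t<\oT(\e)/2.
\]
So either $\e^pt^{1-b+2/(p-1)}\le C$ or $\e^{p-1}t^{n-b}\le C$.
Raise the first inequality to the power $p-1$ and the second to the power $p$.
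By (\ref{b}), the exponents of $t$ become $\gamma/2$ and $\gamma/2+b-1$.
As $b>1$ and $t\ge1$, both cases give $\e^{p(p-1)}t^{\gamma/2}\le C$.
Hence $\oT(\e)\le\max\{2k,C\e^{-2p(p-1)/\gamma}\}$.
\eop

\section{Upper bound of the lifespan for the critical case in four dimensions}
In the case left over, the blow-up is caused by the slow decay of $v_1$ in $t-|x|$.

\pf{Proof of Theorem \ref{thm2} (ii).}
Here $n=4$, $F(u)=Au^2$ and $f\not\equiv0$. By (\ref{v1formula}),
\[
v=\e u^0+\frac{A}{3}\e^2t^2M(f^2).
\]
Hence $\int v\,dx=\e\int(f+tg)dx+\frac13A\e^2t^2\int f^2dx$,
and the right-hand side of (\ref{necessary}) is at most $Ct^2$.
For $t-|x|\ge2k$, formula (\ref{even}) and Lemma \ref{lem:decay} in case (a) give
\[
v\ge t^{-3/2}\br{t-|x|}^{-1/2}\left(c\e^2-\frac{C\e}{\br{t-|x|}}\right).
\]
If $\e$ is small, $t\ge\e^{-3}$ and $\sqrt t\le t-|x|\le t/2$,
the last factor is at least $c\e^2/2$. Thus
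\[
\int v_+(x,t)^2dx\ge c\e^4\int_{\sqrt t}^{t/2}\frac{ds}{s}\ge c\e^4\log t
\quad\mbox{for}\ t\ge\e^{-3}.
\]
Now (\ref{necessary}) shows that $\e^4\log(t/2)\le C$ whenever $2\e^{-3}\le t<\oT(\e)/2$.
This proves $\oT(\e)\le\exp(C\e^{-4})$.
\eop

\end{document}
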